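\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.15in}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\LP}{\mathrm{LP}}

\title{Approximation algorithms for submodular maximization over spanning arborescences and rooted $k$-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a rooted digraph and a monotone submodular function on its arcs,
the maximum submodular spanning arborescence (MSA for short) problem is to find a spanning arborescence of the largest value.
It is a special case of submodular maximization over the common bases of two matroids,
for which only a logarithmic approximation is known and a constant ratio is conditionally impossible.
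In this paper, we give the first constant-ratio algorithm for MSA.
It is deterministic and has ratio $\frac12(1-1/e)-\epsilon$, for any $\epsilon>0$.
The same ratio holds for unions of $k$ arc-disjoint spanning arborescences, for every $k$.
For minimal rooted $k$-vertex-connected subgraphs the ratio is $\frac{k}{k+1}(1-1/e)-\epsilon$,
and we prove that no algorithm with polynomially many value queries achieves $1-1/e-\frac{(1-1/e)^2}{8k-4}+\epsilon$.
The optimal ratio for this problem is therefore $1-1/e-\Theta(1/k)$, and the optimal ratio for MSA lies between $0.316$ and $0.533$.
\end{abstract}

\section{Introduction}
In the {\em maximum submodular spanning arborescence} (MSA for short) problem,
the input is a digraph $D=(V\cup\{r\},A)$ with a root $r$, together with a value oracle for a monotone submodular function $f:2^A\to\mathbb{R}_{\ge0}$ with $f(\emptyset)=0$.
The goal is a spanning arborescence $B\subseteq A$, directed away from $r$, that maximizes $f(B)$.
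The problem models the choice of a broadcast tree whose links bring overlapping benefits.
For example, $f(B)$ may count the distinct labels on the arcs of $B$, or the clients covered by these arcs.

When the broadcast has to survive failures, one asks for $k$ paths from the root to each vertex instead of one.
We use the model of Frank~\cite{Fra09}, which covers both arc failures and vertex failures.
Let $1\le g\le k$ be integers.
A family of directed $r$--$v$ paths is {\em $g$-bounded} if the paths are arc-disjoint and every vertex other than $r$ and $v$ lies on at most $g$ of them.
An arc set is {\em $(k,g)$-connected} if it contains a $g$-bounded family of $k$ such paths for every $v\in V$.
If, in addition, exactly $k$ of its arcs enter each $v\in V$, we call it a {\em skeleton};
the skeletons are exactly the inclusionwise minimal $(k,g)$-connected sets.
The problem MSA$(k,g)$ is to maximize $f$ over the skeletons.
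For $g=k$ these are the unions of $k$ arc-disjoint spanning arborescences, by Edmonds' theorem~\cite{Edm73}.
For $g=1$ they are the minimal rooted $k$-vertex-connected subgraphs.
MSA itself is MSA$(1,1)$.

For additive $f$, all these problems are solvable in polynomial time.
This was shown by Edmonds~\cite{Edm67} for arborescences, by Frank and Tardos~\cite{FT89} for $g=1$,
and by Frank~\cite{Fra09} for every $g$, through a reduction to weighted matroid intersection.
In particular, MSA$(k,g)$ is a case of submodular maximization over the common bases of two matroids.

For the bases of a single matroid, such as the spanning trees of an undirected graph, submodular maximization is well understood.
Fisher {\it et al.}~\cite{FNW78} proved that the greedy algorithm has ratio $1/2$.
C\u{a}linescu {\it et al.}~\cite{CCPV11} improved this to $1-1/e$, which is optimal for polynomially many value queries~\cite{NW78},
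and Buchbinder and Feldman~\cite{BF24} later obtained $1-1/e-\epsilon$ deterministically.
For the common independent sets of two matroids, Lee {\it et al.}~\cite{LSV10} gave a $(1/2-\epsilon)$-approximation.
Their algorithm finds a good branching, but a branching need not extend to a spanning arborescence.

Common bases have turned out to be much harder.
Motivated by fairness constraints, El Halabi {\it et al.}~\cite{ETNV24} showed that the multilinear relaxation has a polynomial integrality gap for bipartite perfect matchings,
and Mahabadi {\it et al.}~\cite{MST25} gave an algorithm for that case with a polynomial loss.
Recently, Chekuri {\it et al.}~\cite{CRSVZ26} proved that the common base problem is equivalent, within constant factors, to submodular orienteering.
They obtained the ratio $\Omega(1/\log K)$ in quasi-polynomial time, where $K$ is the rank.
They also ruled out a ratio of $\omega(\log\log n/\log n)$, already for bipartite perfect matchings,
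assuming the projection games conjecture and $\mathrm{NP}\not\subseteq\bigcap_{\epsilon>0}\mathrm{ZPTIME}(2^{n^\epsilon})$.
Subsequently, Belgi and Nutov~\cite[Corollary~12]{BN26} reached $\Omega(1/\log K)$ in polynomial time,
and Inamdar~\cite{Ina26} reached $1-1/e-\epsilon$ in time that is fixed-parameter tractable in $K$.
Next to bipartite perfect matchings, spanning arborescences are the other classical example of common bases,
and these results leave open whether they admit a constant ratio.
To our knowledge, the best polynomial-time ratio so far, even for MSA, is the general bound $\Omega(1/\log K)$, with $K=k|V|$.

In this paper, we answer this question affirmatively, for all $k$ and $g$.
We first relax the skeletons to a single matroid, in which each vertex chooses its entering arcs without regard to the other vertices.
We then prove that every weighted independent set of this matroid shares a fraction $k/(k+g)$ of its weight with some skeleton.
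This gives a deterministic algorithm for MSA$(k,g)$ with ratio $\frac{k}{k+g}(1-1/e)-\epsilon$, which exceeds $0.316$ for small $\epsilon$.
For $g=1$ we also prove that a loss of order $1/k$ against $1-1/e$ is unavoidable.
In particular, no polynomial-query algorithm for MSA has ratio $0.533$, so directed spanning trees are strictly harder than undirected ones.

Several ingredients come from earlier work.
The linear program that we use, and its uncrossing, are due to Frank~\cite{Fra09}.
Matroids on the arcs entering a vertex appear in the theory of flames~\cite{Lov73,Joo21}.
For $k=1$, our fraction $1/2$ can also be derived from the low-high orders of Georgiadis and Tarjan~\cite{GT16}, which refine the independent spanning trees of Whitty~\cite{Whi87},
and our counting is in the spirit of Vidyasankar's theorem on covering a digraph by arborescences~\cite{Vid78}.
Solving a matroid relaxation and then optimizing the marginal values of its solution was used by Streit and Garg~\cite{SG26} for a different constraint.
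Our hard instances combine two standard symmetry-gap constructions, for one matroid and for two-player welfare~\cite{NW78,MSV08,Von13}.

\section{The $\frac{k}{k+g}(1-1/e)$-approximation algorithm}
Consider an instance of MSA$(k,g)$, where $k$ and $g$ are part of the input, and let $\theta=k/(k+g)$.
Parallel arcs are allowed, and all paths are simple.
We assume that $A$ is $(k,g)$-connected, as otherwise there is no skeleton.
We also assume that $D$ has no loops and no arcs entering $r$, as no skeleton uses them.
For a vector $x$ on $A$ and $S\subseteq A$, we write $x(S)=\sum_{a\in S}x(a)$.

A {\em bi-set} is a pair $X=(X^o,X^i)$ with $\emptyset\ne X^i\subseteq X^o\subseteq V$, and its {\em wall} is $W(X)=X^o\setminus X^i$.
An arc {\em enters} $X$ if its head is in $X^i$ and its tail is not in $X^o$.
Let $\delta(X)$ be the set of arcs entering $X$.
We identify a vertex $v$ with the bi-set $(\{v\},\{v\})$, so $\delta(v)$ is the set of arcs with head $v$.
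By Menger's theorem, $B\subseteq A$ contains a $g$-bounded family of $k$ paths from $r$ to $v$ if and only if
\begin{equation}
\label{eq1}
|B\cap\delta(X)|+g|W(X)|\ge k
\end{equation}
for every bi-set $X$ with $v\in X^i$.
It follows that a $(k,g)$-connected set stays $(k,g)$-connected if, among its arcs entering $v$, we keep only the last arcs of $k$ such paths.
This is why the minimal $(k,g)$-connected sets are the skeletons.

We first define the relaxation.
A set $I\subseteq\delta(v)$ is {\em linked} if $D$ has a $g$-bounded family of $|I|$ paths from $r$ to $v$ whose last arcs are the arcs of $I$.
A set $F\subseteq A$ is {\em locally feasible} if, for every $v\in V$, the set $F\cap\delta(v)$ is linked and has at most $k$ arcs.
The paths for different vertices need not be related, and they may use arcs outside $F$.

\begin{lemma}
\label{lemma01}
The locally feasible sets are the independent sets of a matroid $\cM$ on $A$, and independence can be tested in polynomial time.
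Every skeleton is locally feasible.
\end{lemma}
\begin{proof}
Fix $v\in V$.
Delete the arcs leaving $v$, and replace $v$ by one sink for each arc of $\delta(v)$.
Give capacity $1$ to every arc and capacity $g$ to every vertex of $V\setminus\{v\}$.
A set $I\subseteq\delta(v)$ is linked exactly when an integral flow from $r$ can deliver one unit to each of the corresponding sinks.
Such sets form a matroid, namely a gammoid (see~\cite{Sch03}), and they are recognized by a maximum flow computation.
Truncate each of these matroids to rank $k$; their direct sum is $\cM$.

In a skeleton, the $k$ paths to $v$ end with $k$ distinct arcs, and these are all the arcs of the skeleton that enter $v$.
Hence the skeleton is locally feasible.
\end{proof}

Thus we have an upper bound on the optimum.

\begin{corollary}
\label{coro01}
If $B^*$ is an optimal skeleton, then $f(B^*)\le\max\{f(F): F\mbox{ is independent in }\cM\}$.
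\end{corollary}

We next show how much of a locally feasible set can be kept in a skeleton.
Intersection, union and containment of bi-sets are taken componentwise.
A family $\cL$ of bi-sets is {\em laminar} if any two members whose inner sets $X^i$ intersect are comparable.
We always include the single vertices in a laminar family, which preserves laminarity.
The members with $v\in X^i$ then form a chain, called the {\em chain at $v$}.
As the outer sets grow along this chain, the members entered by an arc of $\delta(v)$ form an initial segment of it.

For a family $\cL$ of bi-sets, let $\LP(\cL)$ be the system
\[
0\le x\le1,\qquad x(\delta(v))=k\quad(v\in V),\qquad x(\delta(X))+g|W(X)|\ge k\quad(X\in\cL).
\]
The next lemma is essentially contained in~\cite{Fra09}. We include a proof because we need this particular form.

\begin{lemma}
\label{lemma02}
For every $w:A\to\mathbb{R}$ there is a laminar family $\cL$ such that
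the maximum of $\sum_a w(a)x(a)$ over $\LP(\cL)$ equals the maximum weight of a skeleton.
\end{lemma}
\begin{proof}
Let $P$ be the polytope obtained by using all bi-sets, and let $z(w)$ be the maximum over $P$.
By~(\ref{eq1}), the integer points of $P$ are the skeletons.
Put $p(X)=k-g|W(X)|$.
The dual program minimizes $k\sum_v\lambda_v+\sum_a\mu_a-\sum_Xp(X)y_X$ over $\lambda\in\mathbb{R}^V$ and $\mu,y\ge0$, subject to
\[
\lambda_v+\mu_a-\sum_{X:\,a\in\delta(X)}y_X\ \ge\ w(a)\qquad(v\in V,\ a\in\delta(v)).
\]
Fix $\lambda$, $\mu$ and $\sum_Xy_X$ at their values in some optimal dual solution.
The optimal dual solutions with these values form a compact set.
Choose one of them that maximizes $\sum_Xy_X(|X^o|+|X^i|)^2$.

Suppose that $y_X,y_Y>0$ for incomparable $X,Y$ with $X^i\cap Y^i\ne\emptyset$.
Decrease $y_X,y_Y$ and increase $y_{X\cap Y},y_{X\cup Y}$, all by $\min\{y_X,y_Y\}$.
An arc entering one of $X\cap Y$ and $X\cup Y$ enters one of $X$ and $Y$, and an arc entering both enters both.
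So the solution stays feasible.
Its cost is unchanged, because $p(X)+p(Y)=p(X\cap Y)+p(X\cup Y)$.
The sum of squares strictly increases, which is a contradiction.
Hence the support of $y$, together with the single vertices, is a laminar family $\cL$.
By duality, the maximum over $\LP(\cL)$ is $z(w)$.

Containment arranges $\cL$ into a rooted forest, in which the members entered by any one arc form a directed path.
The incidence matrix of the sets $\delta(X)$, $X\in\cL$, is therefore a network matrix, and so it is totally unimodular.
Thus $z(w)$ is an integer whenever $w$ is integral.
By the theorem of Edmonds and Giles~\cite{EG77}, a rational polytope with this property has integral vertices.
So for every real $w$, the value $z(w)$ is attained by a skeleton.
\end{proof}

The following lemma is the only place where the paths in the definition of $\cM$ are used.
For a bi-set $X$ and a set $Z\subseteq X^i$, define
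\[
c(X,Z)=g|W(X)|+\sum_{v\in X^i\setminus Z}|\delta(X)\cap\delta(v)|.
\]

\begin{lemma}
\label{lemma03}
Let $F$ be locally feasible, let $X$ be a bi-set, and let $t\in Z\subseteq X^i$.
Then
\[
|(F\cap\delta(t))\setminus\delta(X)|\le c(X,Z)+g(|Z|-1).
\]
\end{lemma}
\begin{proof}
Take a $g$-bounded family of $r$--$t$ paths whose last arcs are the arcs of $(F\cap\delta(t))\setminus\delta(X)$.
Each path starts outside $X^o$; let $u$ be its first vertex in $X^o$.
The tail of its last arc is already in $X^o$, so $u\ne t$.
At most $g(|W(X)|+|Z|-1)$ of the paths have $u\in W(X)\cup(Z\setminus\{t\})$.
Every other path has $u\in X^i\setminus Z$ and reaches $u$ through an arc of $\delta(X)\cap\delta(u)$.
These arcs are distinct, and the bound follows.
\end{proof}

For a laminar family, each vertex has a single way of completing its entering arcs that is best for all the members of its chain at once.
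This leads to the main lemma.

\begin{lemma}
\label{lemma04}
For every locally feasible set $F$ and every laminar family $\cL$,
the system $\LP(\cL)$ has a solution $x$ with $x(a)\ge\theta$ for all $a\in F$.
\end{lemma}
\begin{proof}
Start with $x(a)=\theta$ for $a\in F$ and $x(a)=0$ otherwise.
For each $v\in V$, list the arcs of $\delta(v)$ in nonincreasing order of the number of members of $\cL$ that they enter.
For every $X$ in the chain at $v$, the set $\delta(X)\cap\delta(v)$ is then a prefix of this list.
Go down the list, raising the value of each arc to $1$, and stop at the moment when $x(\delta(v))=k$, possibly in the middle of an arc.
This moment occurs, since initially $x(\delta(v))\le k$, and $|\delta(v)|\ge k$.

It remains to verify the constraint of each $X\in\cL$.
Let $Z$ be the set of vertices $v\in X^i$ for which some arc of $\delta(X)\cap\delta(v)$ has final value less than $1$, and write $c=c(X,Z)$.
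At a vertex $v\in Z$ the raising stopped inside the prefix $\delta(X)\cap\delta(v)$, so the arcs of $\delta(v)\setminus\delta(X)$ kept their initial values.
Therefore
\[
x(\delta(X)\cap\delta(v))=k-\theta b_v,\qquad\mbox{where } b_v=|(F\cap\delta(v))\setminus\delta(X)|.
\]
All arcs of $\delta(X)$ with head outside $Z$ have value $1$, and so
\begin{equation}
\label{eq2}
x(\delta(X))+g|W(X)|=c+k|Z|-\theta\sum_{v\in Z}b_v.
\end{equation}

\paragraph{Case 1.}
If $Z=\emptyset$, then (\ref{eq2}) equals $|\delta(X)|+g|W(X)|$, which is at least $k$ because $A$ is $(k,g)$-connected.

\paragraph{Case 2.}
If $Z\ne\emptyset$, apply Lemma~\ref{lemma03} to one vertex of $Z$, and the bound $b_v\le k$ to the others.
This gives $\sum_{v\in Z}b_v\le c+(k+g)(|Z|-1)$.
Since $\theta(k+g)=k$, the value of (\ref{eq2}) is at least
\[
c+k|Z|-\theta c-k(|Z|-1)=k+(1-\theta)c\ge k.
\]
In both cases the constraint of $X$ holds.
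\end{proof}

Apply Lemma~\ref{lemma04} to the family given by Lemma~\ref{lemma02}. We obtain the relationship on which the algorithm rests.

\begin{corollary}
\label{coro02}
For every locally feasible set $F$ and every $w:A\to\mathbb{R}_{\ge0}$, some skeleton $B$ satisfies $w(B)\ge\theta\,w(F)$.
\end{corollary}

The fraction $\theta$ is best possible whenever $g$ divides $k$.
To see this, let $|V|=k/g+1$, join every ordered pair of distinct vertices of $V$ by $g$ parallel arcs, and join $r$ to every vertex by $k$ parallel arcs.
The $k|V|$ arcs inside $V$ form a locally feasible set.
A skeleton uses at least $k$ arcs leaving $r$, so it contains at most $k(|V|-1)=\theta k|V|$ arcs of this set.

Our algorithm, denoted as {\sc Extend}, calls two known polynomial-time procedures.
The first is the deterministic algorithm of Buchbinder and Feldman~\cite[Theorem~1.2]{BF24}.
For any fixed $\epsilon>0$, given a value oracle for a nonnegative monotone submodular function and an independence oracle for a matroid,
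it returns an independent set whose value is at least $1-1/e-\epsilon$ times the maximum.
The second finds a skeleton of maximum weight by weighted matroid intersection~\cite{Fra09}.
(All skeletons have the same size, so maximizing and minimizing the weight are equivalent.
One may also optimize over the polytope $P$ of Lemma~\ref{lemma02}, whose constraints are separated by minimum cut computations.)

In the first step, {\sc Extend} runs the algorithm of~\cite{BF24} on $f$ and $\cM$, and obtains a locally feasible set $F=\{a_1,a_2,\ldots,a_q\}$.
In the second step, it sets
\[
w(a_j)=f(\{a_1,\ldots,a_j\})-f(\{a_1,\ldots,a_{j-1}\})\qquad(j=1,2,\ldots,q),
\]
and gives weight $0$ to every arc outside $F$.
In the third step, it computes and returns a skeleton $B$ of maximum weight.
The laminar family and the vector $x$ above are needed only in the analysis.

\begin{theorem}
\label{thm01}
For every fixed $\epsilon>0$, {\sc Extend} is a deterministic polynomial-time $\frac{k}{k+g}(1-1/e-\epsilon)$-approximation algorithm for MSA$(k,g)$.
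In particular, its ratio is $\frac12(1-1/e-\epsilon)$ for spanning arborescences and for unions of $k$ arc-disjoint spanning arborescences,
and $\frac{k}{k+1}(1-1/e-\epsilon)$ for minimal rooted $k$-vertex-connected subgraphs.
\end{theorem}
\begin{proof}
Lemma~\ref{lemma01} supplies the independence oracle, so all three steps take polynomial time.
The weights are nonnegative because $f$ is monotone, and they satisfy $w(F)=f(F)$.
If we insert the arcs of $B\cap F$ into the empty set in increasing order of index, then by submodularity each arc $a_j$ adds at least $w(a_j)$.
Hence $f(B\cap F)\ge w(B\cap F)=w(B)$.
Using monotonicity and Corollaries~\ref{coro02} and~\ref{coro01}, we get
\[
f(B)\ \ge\ f(B\cap F)\ \ge\ w(B)\ \ge\ \theta f(F)\ \ge\ \theta\,(1-1/e-\epsilon)\,f(B^*).
\]
\end{proof}

\section{A $1-1/e-\Omega(1/k)$ inapproximability bound for vertex connectivity}
We now show that for $g=1$ the loss in Theorem~\ref{thm01} has the right order.
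The instances consist of long two-way chains, each of which has to be fed mostly from one end or the other.
The objective function hides which end is the right one for each chain, and also which of several parallel arcs is the right one at each vertex.
These two losses accumulate.

Throughout this section, $g=1$ and $\alpha=1-1/e$.
Fix $k\ge1$ and $\eta\in(0,1/2)$, and let $m$ be a large integer.
A {\em bundle} is a set of $M=\lceil2\ln(1/\eta)/\eta\rceil$ parallel arcs.

The digraph has two {\em end} vertices $s^+,s^-$ and $k-1$ {\em hubs}.
Each of these $k+1$ vertices is entered by $k$ parallel arcs from $r$, and by no other arc.
There are also $2m$ {\em chains}.
The $i$-th chain has vertices $v_{i,1},\ldots,v_{i,m^2}$, divided into $m$ {\em blocks} of $m$ consecutive vertices.
Write $v_{i,0}=s^+$ and $v_{i,m^2+1}=s^-$.
A chain vertex $v_{i,j}$ is entered by $k+1$ bundles:
a {\em forward} bundle from $v_{i,j-1}$, a {\em backward} bundle from $v_{i,j+1}$, and one bundle from each hub.
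We denote the forward and backward directions by $+$ and $-$.
The number of non-root vertices is $n=2m^3+k+1$.

In a skeleton, the $k$ arcs entering a chain vertex are the last arcs of internally disjoint paths, and so they have distinct tails.
Therefore the vertex uses one arc from each of $k$ bundles, and {\em omits} exactly one bundle.
We call a block {\em mixed} if one of its vertices omits its forward bundle and another omits its backward bundle.

\begin{lemma}
\label{lemma05}
In any skeleton, each chain has at most one mixed block.
\end{lemma}
\begin{proof}
If the $i$-th chain has two mixed blocks, then there are $j<j'$ such that $v_{i,j}$ omits its forward bundle and $v_{i,j'}$ omits its backward bundle.
Every arc of the skeleton entering the set $\{v_{i,j},\ldots,v_{i,j'}\}$ from outside then comes from a hub.
So the $k-1$ hubs separate $r$ from $v_{i,j}$, a contradiction.
\end{proof}

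The objective function depends on two kinds of {\em hidden choices}, all made uniformly and independently.
First, one arc in every bundle is {\em marked}.
Second, the chains are divided into $m$ fixed pairs, and in each pair one chain is put into the class $C^+$ and the other into the class $C^-$.

We collect the bundles into {\em groups}, and regard a group as a set of arcs.
For a chain $i$, a block index $\ell$ and a direction $d$, the group $G(i,\ell,d)$ consists of the $m$ bundles of direction $d$ that enter the vertices of that block.
If $k\ge2$, one more group $G_0$ consists of all $2m^3(k-1)$ bundles leaving the hubs.
If $k=1$, all terms involving $G_0$ are to be omitted.

Let $G$ be a group of $q$ bundles, and let $S\subseteq A$.
Suppose that $S\cap G$ has $\xi q$ marked arcs and $\zeta q$ unmarked arcs.
Define
\[
u_G(S)=\min\{1-\eta,\ 1-\gamma(\xi)e^{-\zeta}\},\qquad
\gamma(\xi)=\begin{cases}e^{-\xi}&\mbox{if }0\le\xi\le\eta,\\ e^{-\eta}(1+\eta-\xi)&\mbox{if }\eta\le\xi\le1.\end{cases}
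\]
The second piece of $\gamma$ is the tangent to $e^{-\xi}$ at $\eta$.
So $\gamma$ is positive, decreasing, convex and continuously differentiable, and $\gamma(\xi)\le e^{-\xi}$.
Next, for $x,y\in[0,1]$ define
\[
\varphi(x,y)=\psi(x+y)+\tfrac14\bigl(\max\{0,|x-y|-\eta\}\bigr)^2,\qquad\mbox{where }\psi(z)=z-z^2/4.
\]
The objective function is
\[
f(S)=\frac1{2m}\sum_{\ell=1}^m\ \sum_{d\in\{+,-\}}
\varphi\Bigl(\frac1m\sum_{i\in C^+}u_{G(i,\ell,d)}(S),\ \frac1m\sum_{i\in C^-}u_{G(i,\ell,d)}(S)\Bigr)+2(k-1)\,u_{G_0}(S).
\]
We compare it with a {\em reference function} that does not depend on the hidden choices.
With $\bar u_G(S)=\min\{1-\eta,\ 1-e^{-|S\cap G|/q}\}$, this function is
\[
\bar f(S)=\frac1{2m}\sum_{\ell=1}^m\ \sum_{d\in\{+,-\}}\psi\Bigl(\frac1m\sum_{i=1}^{2m}\bar u_{G(i,\ell,d)}(S)\Bigr)+2(k-1)\,\bar u_{G_0}(S).
\]

\begin{lemma}
\label{lemma06}
The functions $f$ and $\bar f$ are monotone and submodular, vanish on the empty set, and are at most $2k-1$.
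\end{lemma}
\begin{proof}
Call a continuously differentiable function $h$ on a product of intervals {\em diminishing} if its partial derivatives are nonnegative and nonincreasing in every variable.
If $u$ is a vector of monotone submodular functions with values in the domain of such an $h$, then $h(u(\cdot))$ is monotone and submodular.
Indeed, let $S\subseteq T$ and $a\notin T$, and let $\Delta_S\ge\Delta_T\ge0$ be the increments of $u$ when $a$ is added to $S$ and to $T$. Then
\[
h(u(S)+\Delta_S)-h(u(S))\ \ge\ h(u(S)+\Delta_T)-h(u(S))\ \ge\ h(u(T)+\Delta_T)-h(u(T))\ \ge\ 0.
\]

The function $1-\gamma(\xi)e^{-\zeta}$ has partial derivatives $-\gamma'(\xi)e^{-\zeta}$ and $\gamma(\xi)e^{-\zeta}$, so it is diminishing.
Both $\xi$ and $\zeta$ are additive in $S$, and taking the minimum with a constant preserves monotone submodularity.
Hence $u_G$ is monotone and submodular, and the same argument applies to $\bar u_G$.

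The derivative of $\varphi$ with respect to $x$ is
\[
1-\tfrac12(x+y)+\sigma(x-y),\qquad\mbox{where }\sigma(t)=\tfrac12\,\mathrm{sign}(t)\max\{0,|t|-\eta\}.
\]
Since $\sigma$ is nondecreasing and $\frac12$-Lipschitz, this derivative is nonincreasing in both $x$ and $y$.
It equals $0$ at $(1,1)$, so it is nonnegative.
By symmetry, $\varphi$ is diminishing. So is $\psi$ on $[0,2]$.
This proves the first claim.
The other two follow from $\varphi(0,0)=\psi(0)=0$ and $\varphi(1,1)=\psi(2)=1$.
\end{proof}

\begin{lemma}
\label{lemma07}
For every outcome of the hidden choices, some skeleton $B^*$ satisfies $f(B^*)\ge(2k-1)(1-2\eta)$.
\end{lemma}
\begin{proof}
Let $B^*$ consist of all arcs leaving $r$, the marked arcs leaving the hubs,
the marked forward arcs of the chains in $C^+$, and the marked backward arcs of the chains in $C^-$.
A chain vertex is reached through each of the $k-1$ hubs, and also along its chain from one end vertex.
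These $k$ paths are internally disjoint, and every in-degree is $k$, so $B^*$ is a skeleton.

A group used by $B^*$ has $\xi=1$ and $\zeta=0$, and its value is $1-\eta$ because $\gamma(1)=\eta e^{-\eta}\le\eta$.
The other groups have value $0$.
Hence each of the $2m$ terms $\varphi(\cdot,\cdot)$ equals
\[
\varphi(1-\eta,0)=1-\eta-\tfrac14(1-\eta)^2+\tfrac14(1-2\eta)^2\ge1-2\eta,
\]
and the hub term equals $2(k-1)(1-\eta)$.
\end{proof}

\begin{lemma}
\label{lemma08}
Every skeleton $B$ satisfies $\bar f(B)\le(2k-1)\alpha-\alpha^2/4+2/m$.
\end{lemma}
\begin{proof}
Let $\nu_{i\ell}$ be the fraction of the vertices in block $\ell$ of chain $i$ that omit a hub bundle,
and let $\nu$ be the average of $\nu_{i\ell}$ over the $2m^2$ blocks.
For $k=1$ these numbers are $0$.
Put $z_{i\ell}=\bar u_{G(i,\ell,+)}(B)+\bar u_{G(i,\ell,-)}(B)$.

In a block that is not mixed, one direction is used by all $m$ vertices, and the other is used exactly by the vertices that omit a hub bundle.
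For such a block,
\[
z_{i\ell}\le\alpha+(1-e^{-\nu_{i\ell}})\le\alpha+\nu_{i\ell}.
\]
For a mixed block we have $z_{i\ell}\le2$, and by Lemma~\ref{lemma05} at most a $1/m$ fraction of the blocks are mixed.
So the average of $z_{i\ell}$ is at most $\alpha+\nu+2/m$.
This average is also the average of the $2m$ arguments of $\psi$ in $\bar f(B)$.
The concave function $\psi$ lies below its tangent at $\alpha$, whose slope is $1-\alpha/2$.
Therefore the first term of $\bar f(B)$ is at most
\[
\psi(\alpha)+(1-\alpha/2)(\nu+2/m)\ \le\ \alpha-\alpha^2/4+(1-\alpha/2)\nu+2/m.
\]
For $k=1$ we are done.
For $k\ge2$, the skeleton uses a fraction $1-\nu/(k-1)$ of the hub bundles, so the second term is at most
\[
2(k-1)\bigl(1-e^{-1+\nu/(k-1)}\bigr)\ \le\ 2(k-1)\alpha-2\nu/e.
\]
Since $1-\alpha/2<0.69<2/e$, adding the two bounds proves the lemma.
\end{proof}

\begin{lemma}
\label{lemma09}
For every fixed $S\subseteq A$, the probability over the hidden choices that $f(S)\ne\bar f(S)$ is at most $\pi_m=(2m+1)^2e^{-\eta^2m/2}$.
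\end{lemma}
\begin{proof}
Consider a group $G$ of $q\ge m$ bundles.
The sum $\xi+\zeta=|S\cap G|/q$ is not random.

\paragraph{Case 1.}
If $\xi+\zeta\ge\ln(1/\eta)$, then $1-\gamma(\xi)e^{-\zeta}\ge1-e^{-\xi-\zeta}\ge1-\eta$.
So $u_G(S)=\bar u_G(S)=1-\eta$.

\paragraph{Case 2.}
Otherwise, $\xi$ is the average of $q$ independent $0/1$ variables, one per bundle, and its mean is $(\xi+\zeta)/M\le\eta/2$.
By Hoeffding's inequality, $\xi>\eta$ with probability at most $e^{-\eta^2m/2}$.
When $\xi\le\eta$, we have $u_G(S)=\bar u_G(S)$ by the definition of $\gamma$.

\medskip
Next fix $\ell$ and $d$, and consider the difference
\[
\frac1m\sum_{i\in C^+}\bar u_{G(i,\ell,d)}(S)-\frac1m\sum_{i\in C^-}\bar u_{G(i,\ell,d)}(S).
\]
It is the average of $m$ independent variables, one per pair of chains, each with mean $0$ and values in $[-1,1]$.
By Hoeffding's inequality, its absolute value exceeds $\eta$ with probability at most $2e^{-\eta^2m/2}$.

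There are at most $4m^2+1$ groups, and $2m$ pairs $(\ell,d)$.
So, except with probability at most $(4m^2+1+4m)e^{-\eta^2m/2}=\pi_m$,
we have $u_G(S)=\bar u_G(S)$ for all groups, and the two arguments of every $\varphi$ in $f(S)$ differ by at most $\eta$.
In that event each $\varphi(x,y)$ equals $\psi(x+y)$, and $f(S)=\bar f(S)$.
\end{proof}

\begin{theorem}
\label{thm02}
For every fixed $k\ge1$ and $\epsilon>0$, any randomized algorithm for MSA$(k,1)$ with expected approximation ratio at least
\[
1-\frac1e-\frac{(1-1/e)^2}{8k-4}+\epsilon
\]
makes $2^{\Omega(n^{1/3})}$ value queries in the worst case, for infinitely many $n=|V|$.
\end{theorem}
\begin{proof}
Suppose that the algorithm makes at most $Q\le e^{\eta^2m/4}$ queries on the above digraph.
Fix its random bits and run it with the oracle $\bar f$, which is a valid input by Lemma~\ref{lemma06}.
This determines at most $Q$ queried sets and an output skeleton $B$, none of which depends on the hidden choices.
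By Lemma~\ref{lemma09}, with probability at least $1-(Q+1)\pi_m$ the functions $f$ and $\bar f$ agree on all these sets.
In that event, the run with the oracle $f$ is identical and its output has value $\bar f(B)$.
In any event, the output has value at most $2k-1$.

Now average over the random bits, and fix an outcome of the hidden choices for which the expected value of the output is smallest.
By Lemmas~\ref{lemma07} and~\ref{lemma08}, the expected ratio on this instance is at most
\[
\frac1{1-2\eta}\left(\alpha-\frac{\alpha^2}{8k-4}+\frac2m+(Q+1)\pi_m\right).
\]
The last two terms tend to $0$ as $m$ grows.
Hence, for $\eta$ small enough in terms of $\epsilon$ and for all large $m$, the ratio is less than $\alpha-\alpha^2/(8k-4)+\epsilon$.
An algorithm with the stated guarantee therefore needs more than $e^{\eta^2m/4}$ queries, and $m=\Theta(n^{1/3})$.
\end{proof}

For $k=1$ the parallel arcs are inessential.
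Subdividing every arc, and evaluating $f$ on the second halves, gives an equivalent instance on a simple digraph with $O(n)$ vertices.
Theorems~\ref{thm01} and~\ref{thm02} together give the following.

\begin{corollary}
\label{coro03}
Let $\rho_k$ be the supremum of the ratios achievable for MSA$(k,1)$ in polynomial time in the value oracle model. Then
\[
\frac{\alpha^2}{8k-4}\ \le\ 1-\frac1e-\rho_k\ \le\ \frac{\alpha}{k+1}.
\]
Thus $\rho_k=1-1/e-\Theta(1/k)$, and for spanning arborescences $0.316<\rho_1<0.533$.
\end{corollary}

\section{Concluding remarks}
We have shown that monotone submodular maximization over spanning arborescences has a constant approximation ratio,
improving the ratio $\Omega(1/\log K)$ that follows from the general results on common bases~\cite{CRSVZ26,BN26}.
The algorithm rests on Corollary~\ref{coro02}, which places the minimal rooted $(k,g)$-connected subgraphs within a factor $k/(k+g)$ of a single matroid.
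For rooted vertex connectivity, our algorithm and our lower bound together determine the optimal ratio as $1-1/e-\Theta(1/k)$.

It is essential that all vertices have the same connectivity requirement.
Take a bipartite graph with sides $U_1$ and $U_2$ of size $q$, and direct its edges from $U_1$ to $U_2$.
Add an arc from $r$ to each vertex of $U_1$, and an arc from each vertex of $U_2$ to a new vertex $t$.
Require $q$ arc-disjoint paths to $t$ and one path to every other vertex, with each in-degree equal to the requirement.
The feasible solutions correspond to the perfect matchings, so the hardness result of~\cite{CRSVZ26} applies.

We have not determined the exact constant for arborescences.
As the fraction in Corollary~\ref{coro02} is tight, a natural route to a better ratio is a stronger relaxation;
it would be interesting to know whether $1/2-\epsilon$, the ratio of~\cite{LSV10} for branchings, can be reached.
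It also remains open whether the optimal ratio for unions of $k$ arc-disjoint spanning arborescences tends to $1-1/e$ as $k$ grows.

\end{document}
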